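# Inelastic collision of circularly polarised 2π pulses in an ensemble of two-level quantum dots

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We study the collision of two 2π pulses of opposite circular polarisation in the Hubbard-type quantum dot model of Maimistov, Kazantseva and Elyutin, where inelasticity had been observed numerically. We prove that whenever a shorter pulse overtakes a longer one, the dots keep a permanent biexciton population and each polarisation loses energy. This holds for every non-zero Coulomb parameter and covers all colliding pairs with a common carrier frequency. We find the asymptotic profile of the population and, for weak Coulomb interaction, an explicit lower bound on the loss.

## 1 Introduction

An ensemble of quantum dots (QDs) is a solid-state counterpart of a gas of resonant atoms. A gas of two-level atoms transmits the 2π pulse of McCall and Hahn without loss [1], and such pulses collide elastically [2]. A QD can hold two excitons, however, and their Coulomb interaction shifts the doubly excited (biexciton) level.

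Maimistov, Kazantseva and Elyutin [3] derived the corresponding generalisation of the Bloch equations from a Hubbard Hamiltonian. They found circularly polarised 2π pulses and reported tentative simulations in which pulses of opposite polarisation collide inelastically. Self-induced transparency with biexciton transitions was later studied numerically in [4] and for waveguides in [5]. Soliton pairs supported by control fields were considered in [6], and inelastic collisions of counter-propagating pulses in a two-level medium were simulated in [7]. We know of no proof of inelasticity for the model of [3], even for weak interaction.

The closest rigorous results concern the quartic Korteweg–de Vries equation. Martel and Merle [8] proved inelasticity in a range of speeds by studying the action of the tail of one soliton on the other. Liu and Yang [9] reached all speeds, using Taylor coefficients to show that an interaction coefficient is non-zero. We take the idea of examining the tail from [8]. Here the obstruction is two-photon absorption, and we need separate arguments to show that its amplitude never vanishes and that the absorbed energy stays in the medium.

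Our aim is to prove that the collision is inelastic at any strength of the Coulomb interaction. The problem is posed in Sec. 2. Secs. 3 and 4 treat the incoming pulses and the medium behind them. Sec. 5 analyses the absorption amplitude, and Sec. 6 arrives at the main theorem. Weak interaction is considered in Sec. 7.

## 2 The model and the collision problem

Let $c_0,c_1,c_2,c_3$ be the amplitudes of the ground state, the two excitons and the biexciton, with $|c|=1$. Let $e_1,e_2$ be the circular components of the field envelope. For initially unexcited dots the model reads

$$
\begin{aligned}
\partial_\tau c_0&=-\bar e_1c_1-\bar e_2c_2, & \partial_\tau c_3&=-i\delta c_3+e_1c_2+e_2c_1,\\
\partial_\tau c_1&=e_1c_0-\bar e_2c_3, & \partial_\tau c_2&=e_2c_0-\bar e_1c_3,\\
\partial_\zeta e_1&=-(\bar c_0c_1+\bar c_2c_3), & \partial_\zeta e_2&=-(\bar c_0c_2+\bar c_1c_3).
\end{aligned}\tag{1}
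$$

Here $\delta=2\Delta$, and $\Delta$ is the Coulomb parameter of [3]. With $\phi=e^{-i(\Omega-\Delta)\tau}$, the variables of that paper are

$$
\mathsf e_1=2e_1\phi,\quad \mathsf p_1,\mathsf s_1=2i(\bar c_0c_1\pm\bar c_2c_3)\phi,\quad \mathsf n_1=1-2|c_1|^2-2|c_3|^2,
$$

the same with $1\leftrightarrow2$, and $\mathsf w=2\bar c_1c_2$, $\mathsf u=-2\bar c_0c_3\phi^2$, $\mathsf n_3=1-2|c_1|^2-2|c_2|^2$. We follow the operator equations of [3]. Their printed averages contain an extra factor 2 before $\mathsf w,\mathsf u$ in the equations for $\mathsf s_{1,2}$, and interchanged indices in the equation for $\mathsf u$.

System (1) implies

$$
\partial_\zeta|e_l|^2+\partial_\tau(|c_l|^2+|c_3|^2)=0,\qquad l=1,2,\tag{2}
$$

$$
\partial_\tau(e^{i\delta\tau}\mathcal C)=-i\delta e^{i\delta\tau}c_1c_2,\qquad \mathcal C=c_0c_3-c_1c_2 .\tag{3}
$$

The quantity $2|\mathcal C|$ is the concurrence [10] of the two transitions.

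A 2π pulse is labelled by $\lambda=\mu+i\nu$, where $1/\mu>0$ is its duration and $\nu$ its detuning. Its field $E$ and its ground and excited amplitudes $A,B$ are

$$
E=\frac{2\mu\xi}{1+|\xi|^2},\quad A=1-\frac Z\lambda,\quad B=\frac E\lambda,\qquad \xi=e^{\lambda\tau-\zeta/\lambda},\quad Z=\frac{2\mu|\xi|^2}{1+|\xi|^2}.
$$

It carries the energy $\int|E|^2d\tau=2\mu$. Behind it, $A$ tends to $\omega=-\bar\lambda/\lambda$.

Take one pulse in each polarisation, with $|\lambda_1|>|\lambda_2|$, so that pulse 1 is the faster. Their positions and phases can be removed by the symmetries of (1). The product state

$$
\Psi_0=(E_1,E_2;\ A_1A_2,\ B_1A_2,\ A_1B_2,\ B_1B_2)
$$

solves (1) for $\delta=0$. We call a solution $\Psi=(e;c)$ on the whole plane a *collision solution* if, for some $\varepsilon_0>0$ and every $\zeta_0$,

$$
|\Psi-\Psi_0|\le C(\zeta_0)\,e^{\varepsilon_0(\zeta+\min(\tau,0))}\qquad(\zeta\le\zeta_0).\tag{4}
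$$

This prescribes two pure incoming pulses and assumes nothing as $\zeta\to+\infty$. Define the residual population and its total by

$$
n(\zeta)=\liminf_{\tau\to\infty}|c_3(\tau,\zeta)|^2,\qquad \Lambda=\int n(\zeta)\,d\zeta .
$$

Integrate (2) over $\tau\le T$ and over $[\zeta',\zeta]$. Let $\zeta'\to-\infty$ using (4), and then let $T\to\infty$ using Fatou's lemma. This gives

$$
\limsup_{\zeta\to+\infty}\int|e_l(\tau,\zeta)|^2d\tau\le2\mu_l-\Lambda,\qquad l=1,2.\tag{5}
$$

Thus $\Lambda>0$ means that neither pulse can be restored after the collision.

## 3 The incoming pulses

We use the auxiliary coordinates $t=\tau+\zeta$, $x=\zeta$. Then $\partial_\tau=\partial_t$ and $\partial_\zeta=\partial_t+\partial_x$, so signals move with speeds between 0 and 1. We have

$$
|\xi_l|=e^{-k_l(x-v_lt)},\qquad v_l=(1+|\lambda_l|^{-2})^{-1},\qquad k_l=\mu_l/v_l .
$$

The rescaling $(e,c)\mapsto(\ell e,c)(\ell\tau,\zeta/\ell)$ multiplies $\lambda_l$ and $\delta$ by $\ell$ and preserves condition (4). If $\mu_1>\mu_2$, we take $\ell$ so large that $k_1>k_2$, and put $k=k_2$. Otherwise we put $k=\frac12\min(k_1,k_2)$. In both cases let $\gamma=k(v_1-v_2)$.

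### 3.1 Perturbations of one pulse

Linearise (1) about a single pulse in polarisation 1, omitting its index. The cross-polarised components obey

$$
\partial_\zeta e_2=-\bar Ac_2-\bar Bc_3,\quad \partial_\tau c_2=Ae_2-\bar Ec_3,\quad \partial_\tau c_3=-i\delta c_3+Ec_2+Be_2 .\tag{6}
$$

This flow preserves the norm of $L^2(dx)$.

The other components obey the linearised two-level equations. We estimate them by the Darboux transformation [11], in the spirit of [12]. For a two-level solution $(e,c)$ put

$$
U=\begin{pmatrix}0&-\bar e\\ e&0\end{pmatrix},\qquad N=\begin{pmatrix}0&0\\0&1\end{pmatrix},\qquad\rho=cc^\dagger .
$$

Let $(\tilde e,\tilde c)$ be a seed solution, and let $\psi_\tau=(\tilde U+\lambda N)\psi$, $\psi_\zeta=\tilde\rho\psi/\lambda$. Let $\Pi$ be the orthogonal projector on $\psi$, with lower left entry $\Pi_{10}$, and let $\Pi^\perp=1-\Pi$. Then

$$
e=\tilde e+2\mu\Pi_{10},\qquad c=(\Pi+\omega\Pi^\perp)\tilde c\tag{7}
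$$

is again a solution. No normalisation of $\tilde c$ is needed. Since $U=\tilde U+2\mu[N,\Pi]$ and $\Pi^\perp\rho\Pi=\omega\Pi^\perp\tilde\rho\Pi$, the equations for $\Pi$ have two equivalent forms:

$$
\begin{aligned}
\Pi^\perp\Pi_\tau\Pi&=\Pi^\perp(\tilde U+\lambda N)\Pi=\Pi^\perp(U-\bar\lambda N)\Pi,\\
\Pi^\perp\Pi_\zeta\Pi&=\Pi^\perp\tilde\rho\Pi/\lambda=-\Pi^\perp\rho\Pi/\bar\lambda .
\end{aligned}\tag{8}
$$

The pulse arises from $\tilde e=0$, $\tilde c=(1,0)$, $\psi\propto(1,\xi)$. Linearise (7) and (8) there, letting $\lambda$ vary too, and mark variations by dots. Put $h=\xi/(1+|\xi|^2)$ and $\varphi=\dot\xi/(1+|\xi|^2)$, so that $|\dot\Pi|\le C|\varphi|$.

Take data $(\dot e,\dot c)$ of unit $L^2$ norm at $t=0$. The second form of (8) gives

$$
\bar h^{-1}\partial_x(\bar h\varphi)=(1+|\lambda|^{-2})\,h\,\overline{\dot\lambda}+O(|\dot e|+|\dot c|),
$$

where the last term is determined by the data. Choose $\dot\lambda$ so that $\bar h$ times the right side has integral zero. We may then integrate from either infinity. Since $|h|$ is a sech profile, Young's inequality gives $|\dot\lambda|+\|\varphi(0)\|_2\le C$.

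The linearisation of (7) now defines the variation of the seed at $t=0$. It reads

$$
\dot e=\dot{\tilde e}+2\dot\mu h+O(|\varphi|),\qquad 
\dot c=(\Pi+\omega\Pi^\perp)\Big[\dot{\tilde c}+\frac{\dot\omega}{\omega}\Big(\frac Z{2\mu},-h\Big)\Big]+O(|\varphi|).
$$

As $\dot\omega/\omega$ is imaginary, $\dot{\tilde e}$ and $\dot{\tilde\rho}$ are bounded in $L^2$.

Let the seed variation evolve by the equations linearised at the vacuum. The norm of $(\dot{\tilde e},\dot{\tilde c}_1)$ is conserved, and $\dot{\tilde c}_0$ is constant in time. Continue $\varphi$ by the first form of (8). These two equations are compatible and give

$$
h\,\partial(\varphi/h)=O(|\dot{\tilde e}|+|\dot{\tilde\rho}|+|h\dot\lambda|),\qquad \partial=\partial_\tau,\ \partial_\zeta .
$$

Integration along the lines $x-vt=\mathrm{const}$, on which $|h|$ is constant, gives $\|\varphi(t)\|_2\le C(1+t)$. Also $\|Z(t)-Z(0)\|_2\le Ct$. Hence the whole linearised flow about one pulse has $L^2$ norm at most $C(1+t)$, with $C$ independent of $\delta$.

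### 3.2 Two pulses

Write $\Psi=\Psi_0+r$. Then

$$
\partial_tr=L(t)r+Q(r,r)+F,
$$

where $Q$ is a constant real-bilinear map. The only non-zero component of $F$ is $-i\delta B_1B_2$, in the equation for $c_3$. Let $\mathcal U(t,t')$ be the propagator of $L$.

Given $\varepsilon>0$, choose $T$ with $2C(1+T)+1\le e^{\varepsilon T}$. Cut the data at time $t'$ midway between the pulses. During $[t',t'+T]$ each half stays in a region where $\Psi_0$ differs by $o(1)$, as $t'\to-\infty$, from a single pulse with $c$ multiplied by a constant phase. So $\|\mathcal U(t'+T,t')\|\le e^{\varepsilon T}$ for all sufficiently negative $t'$. Iteration gives, for any fixed $t_0$,

$$
\|\mathcal U(t,t')\|\le C(\varepsilon,t_0)\,e^{\varepsilon(t-t')},\qquad t'\le t\le t_0,\tag{9}
$$

in $L^2$, uniformly in $\delta$.

Each $x$-derivative costs at most a factor $C(1+t-t')$, by Duhamel's formula. Conjugation by $1+e^{-\alpha x}$ changes $L$ by an operator of norm $O(\alpha)$ in $H^2$. Therefore, for given $\varepsilon$ and all small $\alpha>0$, (9) also holds in the norm

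$$
\|r\|_X=\|(1+e^{-\alpha x})r\|_{H^2}.
$$

Products are bounded in this norm. We take $\varepsilon=\gamma/2$ and put $\gamma_-=\gamma-\alpha$.

For $t\le0$, the source $F$ and its derivatives are $O(|\delta|e^{\gamma t}e^{-(k_1-k)|x-v_1t|})$. Thus $\|F\|_X\le C|\delta|e^{\gamma_-t}$, and the equation

$$
r(t)=\int_{-\infty}^t\mathcal U(t,t')\,[F+Q(r,r)](t')\,dt'
$$

is solved by contraction, with

$$
\|r(t)\|_X\le C|\delta|e^{\gamma_-t},\qquad t\le t_0 .\tag{10}
$$

This works for any $\delta$ if $t_0$ is sufficiently negative, and for any $t_0$ if $\delta$ is sufficiently small. The solution continues in $X$ for all $t$, because $|c|=1$ and $|\partial_\zeta e_l|\le1$.

Now let two solutions satisfy (4), and let $r_*$ be their difference. The half-line $x\le\zeta_0$ is not influenced from outside, and on it both solutions are within $Ce^{\varepsilon_0\min(t,x)}$ of $\Psi_0$. Apply (9) in $L^2(x\le\zeta_0)$ with $\varepsilon<\varepsilon_0$:

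$$
\|r_*(t)\|\le C\int_{-\infty}^te^{\varepsilon(t-t')}e^{\varepsilon_0t'}\|r_*(t')\|\,dt'.
$$

Gronwall's inequality gives $r_*=0$. So there is at most one collision solution.

## 4 The medium behind the pulses

Radiation left behind the pulses might stimulate the biexcitons to emit. We now bound this effect.

Let $\Psi_\infty=(0,0;\omega_1\omega_2,0,0,0)$. Fix $t_1,x_0$ and suppose that

$$
d=\|e^{-\alpha(x-x_0)}(\Psi(t_1)-\Psi_\infty)\|_{H^2(-\infty,x_0)}
$$

is small. The required smallness and the constants in (11)–(14) depend only on $\alpha$ and on an upper bound for $|\delta|$.

Put $y=(c_1,c_2)$, $b=(c_0,c_3)$ and $m=|c_0|^2-|c_3|^2$. In this section a prime means $\partial_\zeta$, and $\langle\cdot,\cdot\rangle$ is the real scalar product. System (1) gives $\partial_\tau y=M(b)e$ and $e'=-P(b)y$, where

$$
M(b)e=(c_0e_1-c_3\bar e_2,\ c_0e_2-c_3\bar e_1),\qquad P(b)y=(\bar c_0c_1+c_3\bar c_2,\ \bar c_0c_2+c_3\bar c_1).
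$$

Direct multiplication shows that $M(b)P(b)=m$. Hence $M(b)e'=-my$, and

$$
M(b)e''+2M(b')e'=-my'-Ry,\qquad R=m'+M(b')P(b).
$$

Here $|R|\le C|b'|$ and $|R'|\le C(|b''|+|b'|^2)$.

Differentiate the equations for $c$ once and twice in $\zeta$. Their matrix is skew-Hermitian, so the terms containing $\delta$ or the undifferentiated field cancel in the norms:

$$
\begin{aligned}
\partial_\tau|c'|^2&=-2m\langle y',y\rangle+O(|b'||y|^2),\\
\partial_\tau|c''|^2&=-2\langle y'',my'+Ry\rangle+O\big(|b''||y|(|y'|+|b'||y|)\big).
\end{aligned}
$$

Add both laws (2), and set

$$
\varrho=|y|^2+2|c_3|^2+|c'|^2+|c''|^2,\qquad \Phi=|e|^2+m(|y|^2+|y'|^2)+2\langle y',Ry\rangle .
$$

As long as $|y|+|c_3|+|c'|$ is small, we have $\Phi\ge\frac12(|e|^2+|y|^2+|y'|^2)$ and

$$
|\partial_\tau\varrho+\partial_\zeta\Phi|\le C|b'|\Phi+C|b''||y|\Phi^{1/2}.\tag{11}
$$

Let $\varpi=e^{-2\alpha(x-x_0)}$, $\mathcal E=\int\varpi(\varrho+\Phi)\,dx$ and $\mathcal D=\int\varpi\Phi\,dx$, with integrals over $x\le x_0$. Then $\mathcal E(t_1)\le Cd^2$. Since $\partial_x=\partial_\zeta-\partial_\tau$, the equations above give

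$$
|\partial_x(|y|^2+|c_3|^2+|c'|^2)|\le C(\varrho+\Phi),\qquad |\partial_xy|\le C\Phi^{1/2}.
$$

Integration from $-\infty$ yields $\sup(|y|^2+|c_3|^2+|c'|^2)\le C\mathcal E$ and $\sup\varpi|y|^2\le C\mathcal D$. Therefore (11) implies

$$
\frac{d\mathcal E}{dt}+\Phi(t,x_0)+2\alpha\mathcal D\le C\mathcal E^{1/2}\mathcal D .\tag{12}
$$

For small $d$ the right side is absorbed, and by continuity the smallness persists for all $t\ge t_1$. Consequently

$$
\int_{t_1}^\infty(|e|^2+|y|^2)(t,x_0)\,dt\le Cd^2,\qquad \sup_{t\ge t_1}|\Psi(t,x_0)-\Psi_\infty|\le Cd .\tag{13}
$$

In the second bound, $c_0$ is controlled by $|\partial_\tau c_0|\le|e||y|$. The field is controlled by integrating $|e'|\le Cde^{\alpha(x-x_0)}$ along its characteristics.

At $x_0$, both $y$ and $\partial_\tau y$ are square integrable in time, so $y\to0$. By (3) and (13), $e^{i\delta\tau}\mathcal C$ converges, and it changes by at most $C|\delta|d^2$ after $t_1$. Moreover $|\mathcal C|^2=|c_3|^2(1-|c_3|^2)+o(1)$ with $|c_3|$ small. Thus $|c_3|$ converges, and

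$$
\sqrt{n(x_0)}=|c_3(t_1,x_0)|+O(d^2).\tag{14}
$$

Now let $x_0\to-\infty$ and take $t_1=\beta x_0/v_1$ with fixed $\beta\in(\frac12,1)$. The form of $\Psi_0$ and (10) give

$$
d\le C\big(e^{k_1(1-\beta)x_0}+e^{\gamma_-t_1}\big).\tag{15}
$$

For $\tau\le0$, condition (4) follows from (10) and the continuation in $X$. For $\tau\ge0$ and very negative $\zeta$, it follows from (10) before $t_1$ and from (13), (15) after $t_1$. For the remaining bounded range of $\zeta$ it only requires boundedness, which follows from $|\partial_\zeta e_l|\le1$.

Thus **the collision solution exists and is unique for every $\delta$ and every pair with $|\lambda_1|>|\lambda_2|$.**

## 5 Two-photon absorption of the tail

In Secs. 5 and 6 we assume $\mu_1>\mu_2$ and $\delta\ne0$. Put

$$
x_1=x-v_1t,\qquad \Gamma=\gamma/v_1=\mu_2(|\lambda_2|^{-2}-|\lambda_1|^{-2}),
$$

so that $0<\Gamma<k_2<k_1$. In this section, pulse quantities without an index refer to pulse 1.

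### 5.1 The absorption amplitude

Long before the collision, pulse 1 moves through the trailing tail of pulse 2:

$$
E_2\simeq2\mu_2\eta,\qquad \eta=e^{s\tau-\zeta/s},\qquad s=-\bar\lambda_2,\qquad |\eta|=e^{\gamma t+k_2x_1}.
$$

For $\delta=0$, system (6) has the solution $\chi^0=\eta\,(1,A/s,B/s)$. For general $\delta$ we seek a solution $\chi=\chi^0+\chi^1$.

Remove the phase $\xi/|\xi|$ from $c_3$. In the coordinates $(t,x_1)$, system (6) is then autonomous with a skew-adjoint generator. The source $-i\delta\chi^0_3$ is exponentially localised in $x_1$, and its time dependence is an exponential of modulus $e^{\gamma t}$. The resolvent gives a unique $\chi^1\in L^2$ with the same time dependence.

Since $\gamma>0$, the limiting ordinary differential systems at $x_1=\pm\infty$ have no imaginary exponents. Hence $e^{-\gamma t}\chi^1$ and its $x$-derivatives decay exponentially in $|x_1|$.

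At $x_1=-\infty$ the three exponents have distinct real parts:

- $\Gamma$, for the biexciton mode $(0,0,c_3)$;
- $k_2$, for the mode proportional to $\eta$;
- a negative number, for the mode with $s$ replaced by $-|\lambda|^2/s$.

The coefficients approach their limits exponentially. By Levinson's theorem [13], there is a basis of solutions asymptotic to these three modes. The last one is absent from $\chi$. So the limit

$$
K=\lim_{x_1\to-\infty}e^{-\Gamma x}|\chi_3|\tag{16}
$$

exists, and $K=0$ would imply $\chi=O(|\eta|)$ as $x_1\to-\infty$. We show that this is impossible.

### 5.2 Reduction to one equation

Write $\chi=\eta\,(f,g,BH)$, where $f,g,H$ are functions of $Z$. Put $q=|E|^2=Z(2\mu-Z)$ and $D=q\,d/dZ$. On functions of $Z$ we have $\partial_\tau=D$ and $\partial_\zeta=-D/|\lambda|^2$. Also $\partial_\tau B=(\lambda-Z)B$. System (6) becomes

$$
\begin{aligned}
(D+s)g&=(1-Z/\lambda)f-qH/\lambda,\\
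(D+|\lambda|^2/s)f&=\lambda(\bar\lambda-Z)g+qH,\\
(D+s+\lambda+i\delta-Z)H&=f+\lambda g .
\end{aligned}\tag{17}
$$

Let $\sigma=s+|\lambda|^2/s$, $w=f+\lambda g$ and $Y=f-sg$. The first two equations give

$$
(D+Z)w=\frac{\lambda(s-\bar\lambda)}sY,\qquad \lambda(D+\sigma-Z)Y=(s-\lambda)Zw+(s+\lambda)qH .
$$

Eliminating $Y$, we find $(D^2+\sigma D+2q)w=s^{-1}(s+\lambda)(s-\bar\lambda)qH$. Substituting the third equation and using $Dq=2(\mu-Z)q$ gives

$$
(D+s+\lambda+i\delta-Z)D(D+\sigma)H+2i\delta qH=0 .
$$

Pass to $z=1-Z/2\mu$, so that $z=0$ lies behind the pulse. From now on a prime means $d/dz$. Put

$$
a=\frac{\bar\lambda_1+\bar\lambda_2-i\delta}{2\mu_1},\qquad p=-\frac\sigma{2\mu_1},\qquad \theta=\frac{\mu_2}{2\mu_1}\in\Big(0,\frac12\Big).
$$

Then $\operatorname{Re}a=\frac12+\theta$ and $\operatorname{Re}p=\theta(1+|\lambda_1/\lambda_2|^2)>\theta$. The equation for $H$ takes the form

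$$
V=z(1-z)H'+pH,\qquad z(1-z)V''+(a+1-3z)V'=\frac{i\delta}{\mu_1}H .\tag{18}
$$

Its finite singular points are regular. The exponents are $0,-p,-a$ at $z=0$, and $0,p,a-1$ at $z=1$.

Suppose that $K=0$. As $z\to0$, the function $w$ is then bounded and $H=O(z^{-1/2})$. As $z\to1$, the boundedness of $e^{-\gamma t}\chi^1$ gives

$$
w\to1+\lambda/s\ne0,\qquad H=O\big((1-z)^{-1/2+k_2/2k_1}\big).
$$

In particular $H\not\equiv0$.

The homogeneous solution of the last equation in (17) is $z^{-a}(1-z)^{a-1}$. Since $\operatorname{Re}a>\frac12$ and $k_2/2k_1>\theta$, the function $H$ is of smaller order than this solution at both ends. Variation of constants, started from each end, shows that $H$ is bounded on $(0,1)$.

It follows that $H$ is holomorphic in $|z|<1$ and has no singularity on $|z|=1$ except $z=1$. Near that point $H=h_1+(1-z)^ph_2$ with holomorphic $h_1,h_2$. If $p$ is an integer, the second term carries a factor $\log(1-z)$. The operator defining $V$ cancels the leading singular term, so $V$ has the same form with $p+1$ in place of $p$. Darboux's theorem on Taylor coefficients (see [14]) gives, for $H=\sum H_jz^j$ and $V=\sum V_jz^j$,

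$$
H_j=O(j^{-\operatorname{Re}p-1}),\qquad V_j=O(j^{-\operatorname{Re}p-2}).\tag{19}
$$

### 5.3 A positivity identity

In terms of coefficients, (18) reads

$$
V_j=(j+p)H_j-(j-1)H_{j-1},\qquad (j+1)(j+a+1)V_{j+1}-j(j+2)V_j=\frac{i\delta}{\mu_1}H_j .
$$

We apply a transformation of Euler type:

$$
\mathcal H=\sum_{j\ge1}T_jH_jz^j,\qquad \mathcal V=\sum_{j\ge1}T_jV_jz^j,\qquad T_j=\frac{(a+1)\cdots(a+j)}{(j-1)!}\ne0 .
$$

Since $jT_{j+1}=(j+a+1)T_j$, the recurrences become

$$
\mathcal V=z(1-z)\mathcal H'+[p-(a+1)z]\mathcal H,\qquad \big[(1-z)^3\mathcal V'\big]'=\frac{i\delta}{\mu_1}\frac{(1-z)^2}z\mathcal H .\tag{20}
$$

Both functions vanish at $z=0$. Let $\vartheta=\min(\operatorname{Re}p-\theta,\frac14)>0$. From (19) and $T_j=O(j^{3/2+\theta})$ we get, as $z\to1$,

$$
|\mathcal H|+|\mathcal V'|=O((1-z)^{\vartheta-3/2}),\qquad \mathcal V=O((1-z)^{\vartheta-1/2}).
$$

So the integrals below converge, and integration by parts leaves no boundary terms. Consider

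$$
I=\int_0^1\frac{(1-z)^2}z\,\mathcal H\overline{\mathcal V}\,dz .
$$

The second equation in (20) gives

$$
\frac{i\delta}{\mu_1}I=-\int_0^1(1-z)^3|\mathcal V'|^2dz .
$$

As $\delta$ is real and non-zero, $\operatorname{Re}I=0$. The first equation in (20) gives

$$
\operatorname{Re}I=\int_0^1\frac{(1-z)^2}z\,(\operatorname{Re}p-\theta z)\,|\mathcal H|^2dz,
$$

and the weight is positive. Hence $\mathcal H=0$ and $H$ is constant. Then (18) forces $H=0$, a contradiction.

Thus **$K>0$ for every $\delta\ne0$.**

## 6 The residual population

It remains to pass from $\chi$ to the nonlinear solution. Put

$$
r_1=2\mu_2\,(0,\chi^1_1;\ 0,0,\omega_2\chi^1_2,\omega_2\chi^1_3).
$$

It solves $\partial_tr_1=L_1r_1+F_1$. Here $L_1$ is the linearisation about $(E_1,0;\omega_2A_1,\omega_2B_1,0,0)$, and $F_1$ is $F$ with $E_2$ replaced by $2\mu_2\eta$.

For small $\kappa>0$, the coefficients of $L-L_1$ are $O(|\eta|^\kappa)$, and $E_2-2\mu_2\eta=O(|\eta|^{1+\kappa})$. The same bounds hold for derivatives. These terms multiply functions exponentially localised at pulse 1. Therefore $(L-L_1)r_1$, $F-F_1$ and $Q(r,r)$ are all $O(e^{\gamma_+t})$ in $X$, where $\gamma_+=(1+\kappa)\gamma-\alpha$. By (9),

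$$
\|r-r_1\|_X\le Ce^{\gamma_+t}.\tag{21}
$$

Since $\Gamma<k_1$ and $\gamma<\mu_1$, we may choose $\beta$ close to $\frac12$, then $\kappa$ small, and then $\alpha$ small, so that

$$
2k_1(1-\beta)>\Gamma,\qquad 2\beta\gamma_->\gamma,\qquad \gamma<\gamma_+<\mu_1 .\tag{22}
$$

The centre of pulse 1 passes $x_0$ at $t_*=x_0/v_1$, and $t_1=\beta t_*$. For $x=x_0$ and $t_*\le t\le t_1$, estimates (10) and (21) give

$$
\begin{aligned}
(e_1,c_1)&=(E_1,\omega_2B_1)+O(e^{\gamma_-t}),\\
(e_2,c_2,c_3)&=2\mu_2(\chi_1,\omega_2\chi_2,\omega_2\chi_3)+O(e^{\gamma_+t}).
\end{aligned}
$$

On this interval $\chi=O(e^{\gamma t})$ and $|E_1|\le2\mu_1e^{-\mu_1(t-t_*)}$. Subtract the equations for $c_3$ in (1) and (6), and integrate from $t_*$:

$$
|c_3-2\mu_2\omega_2\chi_3|(t_1,x_0)\le Ce^{\gamma_+t_*}+C\int_{t_*}^{t_1}\big(e^{\gamma_+t-\mu_1(t-t_*)}+e^{2\gamma_-t}\big)dt .
$$

By (22), the right side is $o(e^{\gamma t_*})=o(e^{\Gamma x_0})$. At $(t_1,x_0)$ we have $x_1=(1-\beta)x_0\to-\infty$, so (16) applies. Finally, (15) and (22) give $d^2=o(e^{\Gamma x_0})$. Formula (14) now yields

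$$
\sqrt{n(x_0)}=(2\mu_2K+o(1))\,e^{\Gamma x_0}.
$$

The product $\Gamma\zeta$ is unchanged by the rescaling of Sec. 3. We have proved the main result.

**Theorem.** *Let $|\lambda_1|>|\lambda_2|$, $\mu_1>\mu_2$ and $\delta\neq0$. System (1) has a unique collision solution. For all sufficiently negative $\zeta$ its biexciton population has a limit as $\tau\to\infty$, and there is a constant $n_0>0$ such that*

$$
n(\zeta)=(n_0+o(1))\exp\!\big[2\mu_2(|\lambda_2|^{-2}-|\lambda_1|^{-2})\,\zeta\big],\qquad\zeta\to-\infty .
$$

*Hence $\Lambda>0$, and by (5) the transmitted energy in each polarisation is strictly less than the incident energy.*

For a common carrier frequency, $\nu_1=\nu_2$, the faster pulse is automatically the shorter one. The theorem therefore applies to every colliding pair of the kind considered in [3]. For $\delta=0$ the collision solution is $\Psi_0$. So these collisions are elastic if and only if $\Delta=0$.

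## 7 Illustrative example: weak Coulomb interaction

Let the pulses be arbitrary, with $|\lambda_1|>|\lambda_2|$, and let $\delta\to0$. At fixed $\zeta$, equation (3) gives

$$
\lim_{\tau\to\infty}e^{i\delta\tau}\mathcal C=-i\delta\int e^{i\delta\tau}c_1c_2\,d\tau .
$$

Split the integral at a large time $t_1$. By (10), the earlier part converges to its value on $\Psi_0$. By (13), the later part is $O(d^2)$, where now $d\le Ce^{-t_1\min\mu_l}+C(t_1)|\delta|$. Let $\delta\to0$ and then $t_1\to\infty$. Since $A_lB_l=\partial_\tau E_l/\lambda_l^2$, we obtain

$$
\lim_{\delta\to0}\frac{n(\zeta)}{\delta^2}=\frac1{|\lambda_1\lambda_2|^4}\left|\int\partial_\tau E_1\,\partial_\tau E_2\,d\tau\right|^2 .
$$

The spectrum of a pulse is

$$
\int E_le^{-i\nu\tau}d\tau=\pi\operatorname{sech}\frac{\pi(\nu-\nu_l)}{2\mu_l}\;e^{i(2\nu_l-\nu)\zeta/|\lambda_l|^2}.
$$

Plancherel's theorem, applied in $\tau$ and then in $\zeta$, together with Fatou's lemma gives

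$$
\liminf_{\delta\to0}\frac\Lambda{\delta^2}\ge\frac{\pi^3}{2|\lambda_1\lambda_2|^2(|\lambda_1|^2-|\lambda_2|^2)}\int_{-\infty}^\infty\nu^4\operatorname{sech}^2\frac{\pi(\nu-\nu_1)}{2\mu_1}\operatorname{sech}^2\frac{\pi(\nu+\nu_2)}{2\mu_2}\,d\nu .
$$

The right side is positive. Thus, for small $\delta\ne0$, the collision is inelastic even when the faster pulse is not the shorter one.

## 8 Conclusion

In the two-level QD model, any non-zero Coulomb parameter makes the overtaking of a longer 2π pulse by a shorter one of opposite polarisation inelastic. Photons are absorbed in pairs, and a positive biexciton population remains for all later times. This proves the inelasticity reported numerically in [3] and identifies a channel through which the energy is lost.

We have not described the outgoing field, in particular the radiation and the additional weak pulse reported in [3]. The case in which the faster pulse is not the shorter one requires different carrier frequencies, and it is settled here only for weak interaction.
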